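\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rt}{\mathrm{root}}

\begin{document}

\title{Affine extractors with exponential error\\ over fields of size $n^{\gamma}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed characteristic and every $\gamma>0$, we construct explicit affine extractors on $\F_q^n$ for all $q\ge n^{\gamma}$. They work in every dimension $k\ge C/\gamma$, output $0.99k$ field elements and have error $q^{-\Omega(k)}$. Earlier constructions with such error in all dimensions needed $q>n^2$. Our construction uses the Frobenius map to let the source supply the seeds for its own condensing.
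\end{abstract}

\section{Introduction}

A function $E:\F_q^n\to\F_q^m$ is an {\em affine extractor} for dimension $k$ with error $\eps$ if $E(X_V)$ is $\eps$-close to uniform\footnote{Two distributions on a finite set are $\eps$-close if the probabilities they give to any event differ by at most $\eps$.} whenever $X_V$ is a uniformly random point of a $k$-dimensional affine subspace $V\subset\F_q^n$. We call $E$ {\em explicit} if a deterministic algorithm evaluates it in time $\poly(n,\log q)$.

The benchmark is set by random functions. A union bound over all subspaces shows that $m=(1-\delta)k$ and $\eps=q^{-\Omega(k)}$ are attainable once $k\ge C(1+\log_q n)$, with $C$ depending on $\delta$. The source thus needs only $O(\log n)$ bits of entropy when $q\le n$, and in a fixed dimension $k$ a field of size $n^{O(1/k)}$ is enough. The main problem in the area is to reach these parameters explicitly.

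Over $\F_2$, Bourgain \cite{Bou07} obtained exponential error for $k=\Omega(n)$, and Doron and Goodman \cite{DG26} obtained error $2^{-n^{\Omega(1)}}$ for $k\ge n^{0.81}$. Li reached polylogarithmic entropy with error $n^{-\Omega(1)}$ \cite{Li16} and entropy $O(\log n)$ with constant error \cite{Li23}. Over large fields, Gabizon and Raz \cite{GR08} handled every $k$, with $q\ge n^C$ and error $q^{-\Omega(1)}$. DeVos and Gabizon \cite{DG10} extracted one bit when $q=\Omega((n/k)^2)$ and the characteristic is $\Omega(n/k)$. Bourgain, Dvir and Leeman \cite{BDL16} were the first to get error $q^{-\Omega(k)}$ for every $k$, with $m<k/2$ and for typical primes $q>n^{C\log\log n}$. Guo, Volk, Jalan and Zuckerman \cite{GVJZ23} extended this to all primes of that size. The best result to date is due to Chattopadhyay \cite{Cha26}, who obtains $m=(1-\delta)k$ and error $q^{-\delta k/4}$ over every field of size $q\ge(4n)^{4/\delta}$.

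All these large-field constructions apply estimates of Weil's type to polynomials of degree at least $n/k$, and so they say nothing when $q<(n/k)^2$. We remove this obstacle in fixed characteristic, for example over the fields $\F_{2^j}$. There $q$ may be an arbitrarily small power of $n$.

\begin{THM}\label{THM-main}
For every prime $p$ and all $\gamma,\delta\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $q\ge n^{\gamma}$ be a power of $p$, and let $2^{11}/(\delta^2\gamma)\le k\le n$. Then there is an explicit affine extractor $E:\F_q^n\to\F_q^m$ for dimension $k$ with $m=\lfloor(1-\delta)k\rfloor$ and error $q^{-ck}$.
\end{THM}

For $q\approx n^\gamma$ the requirement on $k$ is $O(\log_q n)$, as for a random function. To our knowledge, no explicit extractor for entropy $O(\log n)$ with error $n^{-\Omega(1)}$ was known over any field of size $o(n)$. In fixed dimension we also come close to the error of a random function, which is of order $q^{-(k-m)/2}$ even on a single subspace.

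\begin{THM}\label{THM-fixed}
Fix a prime $p$, a real $\delta\in(0,1)$ and an integer $k\ge6/\delta$. For all sufficiently large $n$, every power $q\ge n^{128/(\delta^2k)}$ of $p$ and every $m\le k$, there is an explicit affine extractor $E:\F_q^n\to\F_q^m$ for dimension $k$ with error $q^{-(k-m)/2+\delta k}$.
\end{THM}

These theorems do not settle the whole problem. They do not apply to large prime fields, where \cite{Cha26} remains the best result with exponential error, or to fields of constant size. Also, the constant $c$ in Theorem~\ref{THM-main} decays quickly with $\gamma$.

The proof constructs polynomials of degree far below $n$ that have few critical points on every $k$-dimensional subspace. We start from polynomially many linear maps, one of which preserves the subspace, and merge them $t$ at a time using seeds computed from the source. Repeated merging of this kind goes back to Rao \cite{Rao09}. The difficulty is that the maps being merged already depend on the source. We therefore apply a Frobenius twist before each round. The old maps then become constant on a small infinitesimal neighborhood of any point, where the source looks affine again. A round multiplies the degree by only a small power of $t$, so the final degree is a small power of $n$. The use of $p$-th powers to hide part of a polynomial from differentiation is familiar from Stepanov's method and from Poonen's Bertini theorem \cite{Poo04}.

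Section~\ref{sec-construction} defines the polynomials in terms of a few ingredients, and Section~\ref{sec-analysis} bounds their exponential sums under conditions on these ingredients. Section~\ref{sec-explicit} shows how to meet the conditions efficiently. Both theorems are deduced in Section~\ref{sec-final}.

\section{The construction}\label{sec-construction}

Throughout, $q$ and $Q$ are powers of $p$, and $x^Q$ is the coordinate-wise power of a vector $x$. The construction takes positive integers $t,h,\kappa$, a list $\cA$ of $t^h$ matrices in $\F_q^{\kappa\times n}$, and a $\kappa\times t\kappa$ matrix $H(y)$ whose entries are forms of degree $d$ over $\F_q$ in $t\kappa$ variables.

We attach a $\kappa\times n$ matrix $L_\nu(x)$ to each node $\nu$ of the complete $t$-ary tree of height $h$. The leaves carry the constant matrices of $\cA$. If $\nu$ has children $\nu_1,\dots,\nu_t$, we put
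\[
M_\nu(x)=\begin{pmatrix}L_{\nu_1}(x^Q)\\ \vdots\\ L_{\nu_t}(x^Q)\end{pmatrix},
\qquad
L_\nu(x)=H\big(M_\nu(x)\,x\big)\cdot M_\nu(x).
\]
The $t$ stacked matrices are the {\em blocks} of $M_\nu$. If the entries at the children are forms of degree $D$, those of $L_\nu$ are forms of degree $D'$, where $D'+1=(d+1)(QD+1)$. Consequently both maps $F_1,F_2$ below are homogeneous, of degree at least $2$ and at most
\[ \Delta=\big((d+1)Q\big)^{h+1}. \]

\paragraph{Fixed dimension.} Here $\kappa=3k$ and $Q>d$, the matrix $H$ is a generic matrix of constant size, and
\[ F_1(x)=L_{\rt}(x^Q)\,x. \]

\paragraph{Large dimension.} Here $\kappa=k$ and $Q\ge5$, and $H$ is assembled from pieces of constant size. Take an integer $\beta\ge20$ and put $\eta=1/(2\beta\cdot40^t)$. Let $e\ge2/\eta$ be a multiple of $1/\eta$, and assume that $k$ is a multiple of $2e/\eta$. Define the integers
\[
s=\eta k,\qquad g=k/e,\qquad \rho=s/e,\qquad
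a_j=10\cdot2^{j-1}s,\qquad b_j=\frac{k}{4\cdot20^{j-1}}\qquad(j\in[t]).
\]
Note that $\rho$ is even and $b_t=10\beta2^ts$. The ingredients are matrices $C_j\in\F_q^{b_j\times a_j}$ for $j\in[t]$, matrices $P_i\in\F_q^{w\times tk}$ for $i\in[g]$, and an $e\times w$ matrix $R$ of quartic forms over $\F_q$ in $\eta e$ variables.

Split a vector $y$ of length $tk$ into pieces $y_1,\dots,y_t$ of length $k$, and write $y_j^{\le a}$ for the first $a$ coordinates of $y_j$. Define a cubic map $G$ with $s$ outputs by requiring, for every $\lambda$ of length $s$, that
\begin{equation}\label{eq-G}
\lambda\cdot G(y)=\sum_{j=1}^t\sum_{l=1}^{b_j}(C_j\lambda)_l\,\big(C_jy_j^{\le a_j}\big)_l\;y_{j,2l-1}\,y_{j,2l}.
\end{equation}
Here $\lambda$ is padded with zeros to length $a_j$. Slices of geometrically varying length play a similar part in constructions of correlation breakers, such as \cite{Coh16}. Split $G$ into $g$ groups $G_1,\dots,G_g$ of $\eta e$ outputs each, and set
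\[
H(y)=\begin{pmatrix}R(G_1(y))P_1\\ \vdots\\ R(G_g(y))P_g\end{pmatrix},
\qquad F_2(x)=G\big(M_{\rt}(x)\,x\big).
\]
In this case $d=12$, whatever the value of $t$.

\section{The analysis}\label{sec-analysis}

Let $\Fb$ be the algebraic closure of $\F_q$. Linear subspaces and varieties are taken over $\Fb$ unless we say otherwise. The {\em bias} of a map $F$ on an affine subspace $V\subset\F_q^n$ is the maximum of $|\E\,\chi(F(X_V))|$ over the nontrivial additive characters $\chi$ of the target. The list $\cA$ is {\em $\eta$-hitting} if, for any $h+2$ subspaces of dimension $k$, one of its matrices has rank at least $(1-\eta)k$ on each of them.

The conditions on $H$ and $R$ concern the ring of truncated power series
\[ J_{z,d}=\Fb[\tau_1,\dots,\tau_z]/(\tau_1,\dots,\tau_z)^{d+1}. \]
View $y\in J_{z,d}^N$ as a polynomial in $\tau$ with coefficients in $\Fb^N$. Its {\em width} is the dimension of the span of these coefficients. It is {\em immersive} if $y(0)$ and the coefficients of $\tau_1,\dots,\tau_z$ are linearly independent. Let $H$ be a matrix of forms of degree $d$, and let $y,v$ range over vectors with entries in $J_{z,d}$.
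\begin{itemize}
\item $H$ is {\em $(z,k_1,k_2)$-free} if $H(y)v\ne0$ whenever $y$ is immersive of width at most $k_1$, and $v$ has width at most $k_2$ and $v(0)\ne0$.
\item $H$ is {\em $(z,k)$-cofree} if, for every immersive $y$ of width at most $k$ and every constant vector $\lambda\ne0$, the row $\lambda^TH(y)$ annihilates no $k$-dimensional space of constant vectors.
\end{itemize}

\begin{thm}\label{thm-F1}
Let $1\le z<k$. If $\cA$ is $\frac1{2k}$-hitting and $H$ is $(z,k,k)$-free and $(z,k)$-cofree, then $F_1$ has bias at most $(4\Delta+5)^kq^{-(k-z-1)/2}$ on every $k$-dimensional affine subspace of $\F_q^n$.
\end{thm}

\begin{thm}\label{thm-F2}
Suppose that $q>\Delta$ and that
\begin{enumerate}
\item $\cA$ is $\eta$-hitting;
\item for every $j$ and every $u\ne0$, at least $0.9b_j$ coordinates of $C_ju$ are nonzero;
\item on each subspace of dimension at most $e$, all but at most $\rho$ of the $P_i$ are injective;
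\item $R$ is $(\eta e-1,\,\eta e,\,(1-3\eta)e)$-free.
\end{enumerate}
Then $F_2$ has bias at most $(4\Delta+5)^{3\rho/2}q^{-(\rho-2)/4}$ on every $k$-dimensional affine subspace of $\F_q^n$.
\end{thm}

\subsection{Preliminaries}

The {\em critical set} of a form $f$ on a subspace $U$ is the set of $x\in U$ at which the directional derivatives $\partial_vf$, $v\in U$, all vanish. We use Katz's extension of Deligne's estimate \cite{Del74} to singular polynomials. The statement below is \cite[Theorem 4]{Kat99} for affine space, in the version that holds whether or not $p$ divides the degree. The parameter $\delta$ of that theorem, the dimension of the singular locus at infinity, is at most $z-1$ here.

\begin{thm}[Katz]\label{thm-katz}
Let $f\in\F_q[x_1,\dots,x_k]$ have degree $D$, with $k,D\ge2$. If the critical set of its homogeneous part of degree $D$ has dimension at most $z$, then every nontrivial additive character $\psi$ of $\F_q$ satisfies
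\[ \Big|\sum_{x\in\F_q^k}\psi(f(x))\Big|\le(4D+5)^k\,q^{(k+z+1)/2}. \]
\end{thm}

When the critical set has small codimension, the factor $(4D+5)^k$ is too large for us. We then pass to a smaller subspace first.

\begin{lem}\label{lem-slice}
Let $f\in\F_q[x_1,\dots,x_k]$ be a form of degree $2\le D<q$ whose critical set has codimension at least $2\ell\ge2$. Then there is a subspace $\Lambda$ defined over $\F_q$, with $2\ell\le\dim\Lambda\le3\ell$, on which the critical set of $f$ has codimension at least $\ell$.
\end{lem}

\begin{proof}
We choose $v_1,\dots,v_\ell\in\F_q^k$ so that $X_i=\{\partial_{v_1}f=\dots=\partial_{v_i}f=0\}$ has codimension $i$. Suppose that $X_i$ is given and $i<\ell$. By B\'ezout's theorem it has at most $D^\ell$ components, each a cone of codimension $i$. If the derivatives of $f$ span a $j$-dimensional space of functions on a component, then the critical set has codimension at most $i+j$. Hence $j\ge\ell$, and for a random $v\in\F_q^k$ the form $\partial_vf$ vanishes on that component with probability at most $q^{-\ell}$. Since $D<q$, a suitable $v_{i+1}$ exists.

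Next we cut $X_\ell$ by $k-2\ell$ hyperplanes defined over $\F_q$, one at a time. At each step there are at most $D^\ell$ components, each of dimension at least $\ell$. A random linear form vanishes on any one of them with probability at most $q^{-\ell}$, so the dimension can be lowered every time. We get a subspace $\Lambda_1$ of dimension $2\ell$ with $\dim(X_\ell\cap\Lambda_1)=\ell$. Let $\Lambda$ be spanned by $\Lambda_1$ and the $v_i$. The critical set of $f$ on $\Lambda$ is a cone contained in $X_\ell$, so it meets $\Lambda_1$ in codimension at least $\ell$. Its codimension in $\Lambda$ is therefore at least $\ell$.
\end{proof}

Let $Y\subset\Fb^n$ be an irreducible variety and $J=J_{z,d}$. A property holds {\em at a general point} of $Y$ if it holds on a dense open subset. A {\em jet of $Y$ at $x_0$} is a vector $\tilde x\in J^n$ with $\tilde x(0)=x_0$ that satisfies all the equations of $Y$. We use three facts about jets.

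\begin{lem}\label{lem-jets}
\leavevmode
\begin{enumerate}
\item[(a)] If $Q>d$ and $f\in\Fb[x_1^Q,\dots,x_n^Q]$, then $f(\tilde x)=f(x_0)$.
\item[(b)] Let $x_0$ be a smooth point of $Y$ with tangent space $T$. If the differential of a polynomial map $\phi:Y\to\Fb^j$ is onto on $T$, then every element of $J^j$ with constant term $\phi(x_0)$ equals $\phi(\tilde x)$ for some jet $\tilde x$ of $Y$ at $x_0$. In particular, the linear coefficients of a jet can be any vectors of $T$.
\item[(c)] Let $A$ be a matrix over $J$ and let $r$ be the rank of $A(0)$. If all minors of $A$ of order $r+1$ vanish, then every $v_0\in\ker A(0)$ is the constant term of some $v\in\ker A$ of width at most $r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), raising to the power $Q$ is additive and kills every nonconstant monomial in $\tau$. Part (b) is the formal implicit function theorem. For its last sentence, take $\phi$ linear and bijective on $T$. For (c), choose an $r\times r$ submatrix that is invertible at $\tau=0$, and hence over $J$. There is a unique $u$ supported on its columns such that $A(v_0+u)$ vanishes in its rows, and $u(0)=0$. By the vanishing of the minors, the other rows of $A$ are $J$-linear combinations of these rows. So $v=v_0+u$ lies in $\ker A$, and its coefficients lie in the span of $v_0$ and $r$ unit vectors.
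\end{proof}

Both theorems use the same induction on the tree. Suppose that we have fixed a number $z_0$ and a notion of a matrix in $\Fb^{\kappa\times n}$ being {\em good} on a $k$-dimensional subspace. A {\em merging instance} consists of
\begin{itemize}
\item subspaces $U,U'\subset\Fb^n$ of dimension $k$,
\item an irreducible variety $Y\subset U$ of dimension greater than $z_0$, and
\item a $t\kappa\times n$ matrix $M(x)$ over $\Fb[x_1^Q,\dots,x_n^Q]$, one of whose blocks is good on both $U$ and $U'$ at a general point of $Y$.
\end{itemize}
We say that $H$ {\em merges} if, in every such instance, $L(x)=H(M(x)x)M(x)$ is good on $U'$ at a general point of $Y$.

\begin{lem}\label{lem-tree}
Let $V_0$ be a $k$-dimensional subspace, and define the subspaces $V_{i+1}=\{x^Q:x\in V_i\}$. Suppose that $H$ merges and that some matrix of $\cA$ is good on all of $V_0,\dots,V_{h+1}$. Then for $i\in\{0,1\}$ and every irreducible $Y\subset V_i$ of dimension greater than $z_0$, the data $U=V_i$, $U'=V_0$, $Y$, $M=M_{\rt}$ form a merging instance.
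\end{lem}

\begin{proof}
Let $\nu_j$ be the ancestor at height $j$ of the good leaf. We show by induction on $j$ that $L_{\nu_j}$ is good on all of $V_0,\dots,V_{h+1}$ at a general point of any irreducible $Y\subset V_i$ with $\dim Y>z_0$ and $i\le h+1-j$. For $j=0$ this is the hypothesis. For $j\ge1$, the map $x\mapsto x^Q$ is a homeomorphism from $Y$ onto an irreducible subvariety of $V_{i+1}$. By induction, the block $L_{\nu_{j-1}}(x^Q)$ of $M_{\nu_j}$ is good on all the subspaces at a general point of $Y$. This gives a merging instance with $U=V_i$ and with $U'$ any one of $V_0,\dots,V_{h+1}$. Since $H$ merges, the induction goes through. The instances found for $j=h$ include those in the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-F1}}

Call a matrix good on $U$ if it is injective on $U$, and let $z_0=z$. Consider a merging instance and a general point $x_0$ of $Y$. Since $\dim Y\ge z+1$, there are $z$ tangent vectors that are linearly independent together with $x_0$. Let $\tilde x\in J_{z,d}^n$ be a jet of $Y$ at $x_0$ with these linear coefficients. All coefficients of $\tilde x$ lie in $U$, and $M(\tilde x)=M(x_0)$ by Lemma~\ref{lem-jets}(a). As $M(x_0)$ is injective on $U$, the vector $y=M(x_0)\tilde x$ is immersive of width at most $k$, and
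\[ L(\tilde x)=H(y)M(x_0). \]

Let $r$ be the rank of $L(x_0)$ on $U'$. Because $x_0$ is general, the minors of $L|_{U'}$ of order $r+1$ vanish on $Y$, and hence at $\tilde x$. If $r<k$, Lemma~\ref{lem-jets}(c) gives a vector $v$ with coefficients in $U'$ such that $v(0)\ne0$ and $H(y)M(x_0)v=0$. The vector $M(x_0)v$ has width at most $k$ and a nonzero constant term, which contradicts freeness. So $H$ merges. In addition, for $\lambda\ne0$ the functional $\lambda^TL(x)|_{U'}$ cannot vanish for all $x\in Y$. If it did, $\lambda^TH(y)$ would annihilate $M(x_0)U'$, contradicting cofreeness.

Now let $V\subset\F_q^n$ be an affine subspace of dimension $k$, let $V_0\subset\Fb^n$ be spanned by its directions, and let $\lambda\in\F_q^{3k}$ be nonzero. The form $f=\lambda\cdot F_1$ satisfies
\[ \partial_vf(x)=\lambda^TL_{\rt}(x^Q)\,v. \]
Its critical set on $V_0$ is thus homeomorphic to $\{x\in V_1:\lambda^TL_{\rt}(x)|_{V_0}=0\}$. The hitting property lets us apply Lemma~\ref{lem-tree}, and by the previous paragraph this set has no component of dimension greater than $z$. In particular $f|_{V_0}\ne0$, so $f|_{V_0}$ is the top homogeneous part of $f|_V$. Theorem~\ref{thm-katz} gives the stated bound. \qed

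\subsection{Proof of Theorem~\ref{thm-F2}}

Call a $k\times n$ matrix good on $U$ if, for every $a\le k$, its first $a$ rows have rank at least $\min(k/2,\,a-6s)$ on $U$. A matrix of rank at least $k-s$ on $U$ is good. Let $z_0=k-\rho-1$, so that $Y$ has codimension at most $\rho$ in a merging instance. We write
\[ \sigma(x)=G(M(x)x),\qquad \sigma_i(x)=G_i(M(x)x). \]
The first claim shows that one good block is enough to make these seeds vary freely.

\begin{claim}\label{cla-seed}
Let $M$ have entries in $\Fb[x_1^Q,\dots,x_n^Q]$, and let $Z\subset U$ be irreducible of codimension at most $2s$. Suppose that the $j$-th block of $M$ is good on $U$ at a general point of $Z$. Then there is no $\lambda\in\Fb^s\setminus\{0\}$ for which all the derivatives $\partial_v(\lambda\cdot\sigma)$, $v\in U$, vanish on $Z$.
\end{claim}

\begin{proof}
Suppose that $\lambda$ exists. Take a general point $x_0\in Z$ with tangent space $T$, and let $\Phi(x)=\lambda\cdot G(M(x_0)x)$, a cubic form on $U$. The entries of $M$ have zero derivatives and are constant on jets. Hence $\partial_v\Phi(\tilde x)=0$ for all $v\in U$ and all jets $\tilde x\in J_{2,2}^n$ of $Z$ at $x_0$. Given $v_1,v_2\in T$, take a jet $x_0+\tau_1v_1+\tau_2v_2+\tau_1\tau_2v_{12}+\cdots$, where necessarily $v_{12}\in U$. The coefficients of $\tau_1$ and $\tau_1\tau_2$ give
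\[
\partial_{v_1}\partial_v\Phi(x_0)=0,\qquad
\partial_{v_1}\partial_{v_2}\partial_v\Phi+\partial_{v_{12}}\partial_v\Phi(x_0)=0.
\]
The first identity holds for all $v_1\in T$ and $v\in U$, so it removes the last term of the second when $v\in T$. Therefore
\begin{equation}\label{eq-third}
\partial_{v_1}\partial_{v_2}\partial_{v_3}\Phi=0\qquad\text{for all }v_1,v_2,v_3\in T.
\end{equation}

Write $y_i(v)$ for the $i$-th piece of $M(x_0)v$. For $a\le k/2$, the map $v\mapsto y_j^{\le a}(v)$ has rank at least $a-8s$ on $T$. Since $\sum_{i<j}a_i=a_j-10s$, there is $v_1\in T$ with $y_i^{\le a_i}(v_1)=0$ for all $i<j$ and $y_j^{\le a_j}(v_1)\ne0$. Let
\[
T'=\{v\in T:\ y_i^{\le a_i}(v)=0\text{ for all }i,\ \ y_i^{\le2b_i}(v)=0\text{ for all }i>j\}.
\]
For $v_2,v_3\in T'$, only the $j$-th outer term of (\ref{eq-G}) contributes to (\ref{eq-third}). Its contribution is
\[
\sum_{l=1}^{b_j}(C_j\lambda)_l\big(C_jy_j^{\le a_j}(v_1)\big)_l
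\Big(y_{j,2l-1}(v_2)\,y_{j,2l}(v_3)+y_{j,2l-1}(v_3)\,y_{j,2l}(v_2)\Big).
\]
The distance of a linear code is unchanged by field extension, so at least $0.8b_j$ of the coefficients here are nonzero. The sum is thus a bilinear form of rank at least $1.6b_j$ on $\Fb^{2b_j}$, evaluated on the image of $T'$ under $y_j^{\le2b_j}$. That image has codimension at most
\[ 8s+\sum_ia_i+2\sum_{i>j}b_i\le\frac{b_j}{\beta}+\frac{2b_j}{19}<0.2\,b_j. \]
Restricting to it lowers the rank by at most $0.4b_j$. The form stays nonzero, contradicting (\ref{eq-third}).
\end{proof}

\begin{claim}\label{cla-merge}
The matrix $H$ merges.
\end{claim}

\begin{proof}
Fix a merging instance. At a general point of $Y$, the differential $d\sigma:U\to\Fb^s$ is onto. Otherwise, consider the pairs $(x,[\lambda])\in Y\times\mathbb{P}^{s-1}$ such that $\lambda\cdot d\sigma_x=0$ on $U$ and the given block of $M(x)$ is good on $U$. They would form a set of dimension at least $\dim Y$. Its fiber over some $[\lambda]$ would have codimension at most $\rho+s\le2s$ in $U$, contrary to Claim~\ref{cla-seed}.

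The rows of $L$ come in $g$ groups $R(\sigma_i(x))P_iM(x)$. Choose a general smooth point $x_0\in Y$. We may assume that every union of groups attains at $x_0$ its largest rank on $U'$ over $Y$, and that $\sigma_i(x_0)\ne0$ unless $\sigma_i$ vanishes on $Y$. On the tangent space of $Y$, the rank of $d\sigma$ is at least $s-\rho$. So we can choose at least $g-\rho$ indices, which we call {\em live}, such that the differential of $(\sigma_i)_{i\text{ live}}$ is onto on this tangent space. Put
\[ W=M(x_0)U',\qquad H_i=R(\sigma_i(x_0))P_i,\qquad e'=(1-3\eta)e. \]
The good block of $M$ gives $\dim W\ge k/2$.

Fix $a\le k$. The first $a$ rows contain the groups with index $i\le\lfloor a/e\rfloor$. Let $I$ be a largest set of live indices in this range such that the stacked matrix $(H_i)_{i\in I}$ has rank at least $e'|I|$ on $W$. If at most $\rho$ live indices in the range lie outside $I$, this rank is at least
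\[ e|I|-3\eta k\ge(a-e-2\rho e)-3s\ge a-6s, \]
as required.

Otherwise let $N\subset W$ be the common kernel of the $H_i$ with $i\in I$, and let $N_0\subset N$ have dimension $\min(e,\dim N)$. By condition 3, there is a live $i\notin I$ in the range with $P_i$ injective on $N_0$. By the choice of $I$, the rank $r$ of $H_i$ on $N$ is less than $e'$. We show that $H_i$ is injective on $N$. The first $a$ rows then have rank $\dim W\ge k/2$, which finishes the proof.

Suppose not. Then $H_i$ kills a nonzero $v_0\in N_0$, because either $N_0=N$ or $\dim N_0=e>r$. By Lemma~\ref{lem-jets}(b) there is a jet $\tilde x\in J_{\eta e-1,4}^n$ of $Y$ at $x_0$ such that $\sigma_i(\tilde x)$ is immersive and $\sigma_{i'}(\tilde x)=\sigma_{i'}(x_0)$ for all $i'\in I$. Since $Q\ge5$, we have $M(\tilde x)=M(x_0)$. Consider the matrix on $W$ obtained by stacking the constant matrices $H_{i'}$, $i'\in I$, and $R(\sigma_i(\tilde x))P_i$. At $\tau=0$ its rank is $\dim(W/N)+r$, and by the choice of $x_0$ all its larger minors vanish. In a basis of $W$ that extends a basis of $N$, it is block triangular, with a constant block of rank $\dim(W/N)$. It follows that the minors of order $r+1$ of $R(\sigma_i(\tilde x))P_i|_N$ vanish. Lemma~\ref{lem-jets}(c) now gives a vector $v$ of width at most $r+1\le e'$ with
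\[ v(0)=v_0,\qquad R(\sigma_i(\tilde x))\,P_iv=0. \]
As $P_iv_0\ne0$, this contradicts condition 4.
\end{proof}

Now let $V\subset\F_q^n$ be an affine subspace of dimension $k$ whose directions span $V_0$, and let $f=\lambda\cdot F_2$ with $\lambda\in\F_q^s$ nonzero. Condition 1 and Claim~\ref{cla-merge} let us apply Lemma~\ref{lem-tree}. Together with Claim~\ref{cla-seed}, it shows that the critical set of $f$ on $V_0$ has codimension greater than $\rho$. Let $\Lambda\subset V_0$ be given by Lemma~\ref{lem-slice} with $\ell=\rho/2$. On each coset of $\Lambda$ in $V$, the top homogeneous part of $f$ is $f|_\Lambda$. Theorem~\ref{thm-katz} bounds the average of $\psi(f)$ on each coset by $(4\Delta+5)^{3\ell}q^{-(\ell-1)/2}$, and the theorem follows. \qed

\section{Explicitness of $F_1$ and $F_2$}\label{sec-explicit}

In this section $p,\gamma,t,\eta$ and $Q$ are constants, $q\ge n^\gamma$ with $\gamma<1$, and $n$ is sufficiently large. We set
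\[ h=\lceil3\log_tn\rceil,\qquad r=\lceil3/\gamma\rceil,\qquad\beta=400r. \]
Then $h+1\le4\log_tn$ and the tree has $O(n^3)$ nodes. To evaluate $F_1$ or $F_2$ at $x$, each $L_\nu$ is needed at just one point $x^{Q^i}$, with $i\le h+1$. So both maps are explicit once their ingredients are. We begin with the free matrices, which have constant size.

\begin{lem}\label{lem-generic}
Fix positive integers $e,w,N,z,d,k_1,k_2$, and let $B=\binom{z+d}{d}$. Suppose that
\[ k_1(N+B)+k_2(w+B)<eB. \]
For all large $q$, one can find in time $\poly(\log q)$ a $(z,k_1,k_2)$-free $e\times w$ matrix of forms of degree $d$ in $N$ variables over $\F_q$. If $e=3k$, $w=N$, $z<k$ and $B>2kN+4k$, the matrix can be made $(z,k)$-cofree as well.
\end{lem}

\begin{proof}
The ring $J=J_{z,d}$ has dimension $B$. If $y$ is immersive, there are linear forms with $\ell_0(y)\equiv1$ and $\ell_i(y)\equiv\tau_i$ modulo terms of degree at least two. The monomials of degree $d$ in $\ell_0(y),\dots,\ell_z(y)$ span $J$. So evaluation at $y$ maps the forms of degree $d$ onto $J$.

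If $v(0)\ne0$, some coordinate of $v$ is a unit. The equation $H(y)v=0$ therefore imposes $eB$ independent linear conditions on the coefficients of $H$. The pairs $(y,v)$ in the definition of freeness form a constructible set of dimension at most $k_1(N+B)+k_2(w+B)<eB$. Hence the matrices that are not free lie in a proper subvariety.

For cofreeness, write $y=\sum_{i\le k}y_iu_i$ with $y_i\in J$ and $u_i\in\Fb^N$. After reordering and applying an automorphism of $J$, we may assume that $y_i=y_i(0)+\tau_i$ for $i\le z$. Such a $y$, the vector $\lambda$ and a basis of a $k$-dimensional subspace are together described by at most $2kN+4k+(k-z)B<kB$ parameters. Annihilating the subspace imposes $kB$ independent linear conditions on $H$. So the matrices that are not cofree also lie in a proper subvariety.

Thus a nonzero polynomial over $\overline{\F}_p$ vanishes on all unsuitable matrices. Multiplying its Galois conjugates gives such a polynomial $\Pi$ over $\F_p$. It depends on neither $n$ nor $q$, and can be built into the algorithm. We find a non-root of $\Pi$ by trying all coefficients from a subset of $\F_q$ of size $\deg\Pi+1$.
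\end{proof}

The other ingredients come from the rank extractors of Gabizon and Raz \cite{GR08}, in the form given by Forbes and Shpilka \cite{FS12}. Let $\K=\F_{q^r}$, which can be constructed deterministically because $p$ is fixed \cite{Sho90}, and let $\omega=(\omega_1,\dots,\omega_r)$ be a basis of $\K$ over $\F_q$. Note that $|\K|\ge\max(n^3,nq)$. For $N\le tn$, trying $N^2$ nonzero elements yields some $\mu\in\K$ of order at least $N$. For $\theta\in\K$ and $e\le N$, let $A_\theta$ be the $e\times N$ matrix with entries $(\mu^i\theta)^j$, where $0\le i<e$ and $0\le j<N$.

\begin{lem}[\cite{FS12}]\label{lem-rank}
On any $e$-dimensional subspace of $\Fb^N$, the matrix $A_\theta$ is injective for all but at most $eN$ values of $\theta$.
\end{lem}

\begin{proof}
Identify vectors with polynomials of degree less than $N$, and take a basis $f_1,\dots,f_e$ of the subspace with distinct degrees. Then $\det(f_j(\mu^i\theta))$ has degree at most $eN$ in $\theta$. Its leading coefficient is a nonzero multiple of the Vandermonde determinant of the distinct elements $\mu^{\deg f_j}$.
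\end{proof}

To return to $\F_q$, write $A_\theta=\sum_l\omega_lA_{\theta,l}$ with each $A_{\theta,l}$ over $\F_q$, and put $A_\theta(\zeta)=\sum_l\zeta_lA_{\theta,l}$. If $A_\theta$ is injective on an $e$-dimensional subspace, the determinant of $A_\theta(\zeta)$ on that subspace is a form of degree $e$ in $\zeta$. This form is nonzero, as one sees at $\zeta=\omega$.

\begin{lem}\label{lem-hitting}
An $\eta$-hitting list of $t^h$ matrices in $\F_q^{k\times n}$ can be found in time $\poly(n,\log q)$.
\end{lem}

\begin{proof}
Take $e=k$ and $N=n$. List the matrices $A_\theta(\zeta)$ for $(h+2)kn+1$ values of $\theta$ and all $\zeta\in S^r$, where $S\subset\F_q$ has size $\lceil(h+2)/\eta\rceil$. There are at most $n^3\le t^h$ of them, and we pad the list with zero matrices. Given $h+2$ subspaces, some listed $\theta$ makes $A_\theta$ injective on all of them. The product of the $h+2$ determinants is then a nonzero polynomial in $\zeta$ of degree $(h+2)k$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS13}, its average order of vanishing on $S^r$ is at most $(h+2)k/|S|\le\eta k$. The corank of a matrix at a point is at most the order of vanishing of its determinant there, so some $\zeta$ works.
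\end{proof}

\begin{lem}\label{lem-F2}
There is a constant $e$ such that, for every multiple $k\le n$ of $2e/\eta$, ingredients satisfying conditions 1--4 of Theorem~\ref{thm-F2} can be found in time $\poly(n,\log q)$.
\end{lem}

\begin{proof}
Condition 1 is Lemma~\ref{lem-hitting}. For condition 2, note that $b_j\ge\beta a_j$ and $\beta$ divides $b_j$. Encode $\F_q^{a_j}\subset\K^{a_j}$ by a Reed--Solomon code over $\K$ of length $b_j/(20r)\ge20a_j$, and then encode each symbol by a Reed--Solomon code over $\F_q$ of length $20r$. The relative distance is at least $0.95^2>0.9$.

For condition 3, take $N=tk$ and disjoint sets $\Theta_1,\dots,\Theta_g\subset\K$ of size $te^2/\eta$. Let $P_i$ be the stack of all $A_{\theta,l}$ with $\theta\in\Theta_i$ and $l\in[r]$, so that $w=rte^3/\eta$. If $P_i$ is not injective on a subspace, then neither is any $A_\theta$ with $\theta\in\Theta_i$. For a subspace of dimension at most $e$, Lemma~\ref{lem-rank} shows that this happens for at most $etk/(te^2/\eta)=\rho$ indices.

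For condition 4, use Lemma~\ref{lem-generic} with $d=4$, $N=k_1=z+1=\eta e$ and $k_2=(1-3\eta)e$. Since $N\le B$, its hypothesis holds if $w<\eta B$. This is true for large $e$, because $B\ge(\eta e)^4/24$ while $w=O(e^3)$.
\end{proof}

\section{Proofs of Theorems~\ref{THM-main} and~\ref{THM-fixed}}\label{sec-final}

\begin{proof}[Proof of Theorem~\ref{THM-fixed}]
Let $z=\lfloor\delta k\rfloor-1$, so that $z-1\ge\delta k/2$. Choose an integer $d>\max(p,10k^2z!)$, let $t=d^{z-1}$, and let $Q$ be the least power of $p$ above $d$. With $N=3kt$ we have $B\ge d^z/z!>2kN+4k$, which also gives $2k(N+B)<3kB$. So Lemma~\ref{lem-generic} provides the matrix $H$ needed in Theorem~\ref{thm-F1}. Lemma~\ref{lem-hitting}, with $\eta=1/(2k)$ and $\gamma=\min(1/2,128/(\delta^2k))$, provides $\cA$ after we add $2k$ zero rows to each matrix. Since $(d+1)Q\le d^4$,
\[ \Delta\le d^{16\log_tn}=n^{16/(z-1)}\le n^{32/(\delta k)}\le q^{\delta/4}. \]
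For large $n$ we get $4\Delta+5\le q^{\delta/2}$, so $F_1$ has bias at most $q^{-k/2+\delta k}$. Let $E$ consist of the first $m$ coordinates of $F_1$. By the XOR lemma (see \cite{Rao07}), the distance of $E(X_V)$ from uniform is at most $q^{m/2}$ times the bias.
\end{proof}

In large dimension, $F_2$ extracts only a small constant fraction of the entropy. We use its output as the seed of the following family of linear maps. As before, $q\ge n^\gamma$ and $n$ is large.

\begin{lem}\label{lem-seeded}
Fix $0<\alpha\le\delta<1$, let $k\le n$ exceed a suitable constant, and let $m=\lfloor(1-\delta)k\rfloor$. There are explicit linear maps $T_u:\F_q^n\to\F_q^m$, indexed by $u\in\F_q^{m_0}$ with $m_0\le\alpha k$, such that each $k$-dimensional $\F_q$-subspace is mapped onto $\F_q^m$ by all but a $q^{-\Omega(k)}$ fraction of them.
\end{lem}

\begin{proof}
In this proof, let $e=\lceil4r/\alpha\rceil$, $g=\lfloor k/e\rfloor$, $j=\lfloor\alpha g/8\rfloor$ and $b=2je\le\alpha k/4$. For large $k$ we have $j=\Omega(k)$ and $ge\ge m+b$. Stack $g$ matrices $A_\theta(\zeta)$ of size $e\times n$, with independent uniform $(\theta,\zeta)\in\K\times\F_q^r$. Inside the given subspace, the common kernel of the matrices that precede any one of them has dimension at least $e$. Conditioned on the earlier choices, the next matrix has rank $e$ on this kernel except with probability $en/|\K|+e/q\le2e/q$. Hence, except with probability $2^g(2e/q)^j=q^{-\Omega(k)}$, the image of the subspace has codimension at most $je=b/2$. The same then holds for its projection $W$ to the first $m+b$ coordinates.

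Write these coordinates as $(y,y_0)\in\F_q^m\times\F_{q^b}$. For a uniform $\xi\in\F_{q^b}$, output the sum of $y$ and the first $m$ coordinates over $\F_q$ of $(\xi y_0,\xi^2y_0,\dots,\xi^ky_0)$. A nonzero functional $\lambda$ of the output pulls back to $\lambda(y)+\mathrm{Tr}(\phi_\lambda(\xi)y_0)$, where $\mathrm{Tr}$ is the trace to $\F_q$ and $\phi_\lambda$ is a nonconstant polynomial of degree at most $k$. The map fails to be onto only if such a pullback annihilates $W$. At most $q^{b/2}$ functionals annihilate $W$, and each arises in this way for at most $k$ values of $\xi$. This step therefore fails with probability at most $kq^{-b/2}=q^{-\Omega(k)}$. The seed has length $2rg+b\le\alpha k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-main}]
Let $k_0=k_0(p,\gamma,\delta)$ be a large constant. For each of the finitely many $k\le k_0$ in the stated range, apply Theorem~\ref{THM-fixed} with $\delta/4$ in place of $\delta$. Its condition on $q$ holds because $2^{11}/(\delta^2k)\le\gamma$, and the error is at most $q^{-\delta k/4}$.

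Suppose now that $k>k_0$. Let $Q$ be the least power of $p$ that is at least $5$, and let $t=\lceil(13Q)^{200/\gamma}\rceil$. Then $\Delta\le(13Q)^{4\log_tn}\le q^{1/50}$, so $4\Delta+5\le q^{1/24}$ for large $n$. Take $\eta$ as in Section~\ref{sec-construction} and $e$ from Lemma~\ref{lem-F2}. Build $F_2$ for the dimension $k'$ that is the largest multiple of $2e/\eta$ not exceeding $\delta k$. As $k_0$ is large, $k'\ge\delta k/2$ and $\rho=\eta k'/e\ge8$. By Theorem~\ref{thm-F2}, the bias of $F_2$ is at most
\[ q^{\rho/16-(\rho-2)/4}\le q^{-\rho/8}\le q^{-2\alpha k},\qquad\text{where }\alpha=\frac{\eta\delta}{32e}. \]
The same bound holds on affine subspaces of dimension above $k'$, which split into parallel ones of dimension $k'$.

Take the maps $T_u$ of Lemma~\ref{lem-seeded} for this $\alpha$. Let $S(x)$ be the first $m_0$ of the $\eta k'\ge\alpha k$ coordinates of $F_2(x)$, and define
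\[ E(x)=T_{S(x)}\,x. \]
We analyze $E$ by the seed recycling argument of \cite{GRS06,GR08}. Let $V$ be an affine subspace of dimension $k$, let $u$ be a seed with $T_uV=\F_q^m$, and let $y\in\F_q^m$. The set $\{x\in V:T_ux=y\}$ has density $q^{-m}$ in $V$ and is an affine subspace of dimension $k-m\ge k'$. By Fourier inversion, $S$ takes the value $u$ on it with probability at least $q^{-m_0}-q^{-2\alpha k}\ge q^{-m_0}(1-q^{-\alpha k})$. Summing over these seeds gives
\[ \Pr[E(X_V)=y]\ge q^{-m}\big(1-q^{-\Omega(k)}\big)\big(1-q^{-\alpha k}\big) \]
for every $y$. Hence $E(X_V)$ is $q^{-\Omega(k)}$-close to uniform.
\end{proof}

\begin{thebibliography}{DKSS13}

\bibitem[BDL16]{BDL16}
J.~Bourgain, Z.~Dvir, and E.~Leeman.
Affine extractors over large fields with exponential error.
{\em Comput. Complex.}, 25(4):921--931, 2016.

\bibitem[Bou07]{Bou07}
J.~Bourgain.
On the construction of affine extractors.
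{\em Geom. Funct. Anal.}, 17(1):33--57, 2007.

\bibitem[Cha26]{Cha26}
E.~Chattopadhyay.
Near-optimal affine extractors over polynomial-sized fields.
arXiv:2612.20055, 2026.

\bibitem[Coh16]{Coh16}
G.~Cohen.
Local correlation breakers and applications to three-source extractors and mergers.
{\em SIAM J. Comput.}, 45(4):1297--1338, 2016.

\bibitem[Del74]{Del74}
P.~Deligne.
La conjecture de Weil I.
{\em Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem[DG10]{DG10}
M.~DeVos and A.~Gabizon.
Simple affine extractors using dimension expansion.
In {\em Proc. 25th CCC}, pages 50--57, 2010.

\bibitem[DG26]{DG26}
D.~Doron and J.~Goodman.
Low-error extractors.
arXiv:2612.49346, 2026.

\bibitem[DKSS13]{DKSS13}
Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan.
Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.
{\em SIAM J. Comput.}, 42(6):2305--2328, 2013.

\bibitem[FS12]{FS12}
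M.~Forbes and A.~Shpilka.
On identity testing of tensors, low-rank recovery and compressed sensing.
In {\em Proc. 44th STOC}, pages 163--172, 2012.

\bibitem[GR08]{GR08}
A.~Gabizon and R.~Raz.
Deterministic extractors for affine sources over large fields.
{\em Combinatorica}, 28(4):415--440, 2008.

\bibitem[GRS06]{GRS06}
A.~Gabizon, R.~Raz, and R.~Shaltiel.
Deterministic extractors for bit-fixing sources by obtaining an independent seed.
{\em SIAM J. Comput.}, 36(4):1072--1094, 2006.

\bibitem[GVJZ23]{GVJZ23}
Z.~Guo, B.~L. Volk, A.~Jalan, and D.~Zuckerman.
Extractors for images of varieties.
In {\em Proc. 55th STOC}, pages 46--59, 2023.

\bibitem[Kat99]{Kat99}
N.~M. Katz.
Estimates for ``singular'' exponential sums.
{\em Internat. Math. Res. Notices}, 1999(16):875--899, 1999.

\bibitem[Li16]{Li16}
X.~Li.
Improved two-source extractors, and affine extractors for polylogarithmic entropy.
In {\em Proc. 57th FOCS}, pages 168--177, 2016.

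\bibitem[Li23]{Li23}
X.~Li.
Two source extractors for asymptotically optimal entropy, and (many) more.
In {\em Proc. 64th FOCS}, pages 1271--1281, 2023.

\bibitem[Poo04]{Poo04}
B.~Poonen.
Bertini theorems over finite fields.
{\em Ann. of Math.}, 160(3):1099--1127, 2004.

\bibitem[Rao07]{Rao07}
A.~Rao.
An exposition of Bourgain's 2-source extractor.
ECCC Report TR07-034, 2007.

\bibitem[Rao09]{Rao09}
A.~Rao.
Extractors for low-weight affine sources.
In {\em Proc. 24th CCC}, pages 95--101, 2009.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
{\em Math. Comp.}, 54:435--447, 1990.

\end{thebibliography}

\end{document}
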